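\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the incompressible limit\\ of the Patlak-Keller-Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Li and Perthame proved that the Patlak-Keller-Segel model in dimension $n\ge3$ converges to a Hele-Shaw problem as the diffusion exponent tends to infinity. Their result includes the complementarity relation, an $L^3$ bound on the pressure gradient, Aronson-B\'enilan estimates and an $L^1$ bound on the time derivative of the pressure. We give a short proof of all these statements under fewer assumptions. The main observation is that the Aronson-B\'enilan inequality, tested against the Newtonian potential of the density, already contains the bound on the time derivative. Proving the Aronson-B\'enilan estimate first also shortens the gradient estimates. Strong convergence of the pressure gradient, complementarity and semi-harmonicity follow from three choices of test function in one identity.
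\end{abstract}

\noindent 2010 {\bf MSC.} 35B45; 35K65; 35Q92; 76D27

\section{Introduction}

Cells which attract one another through a chemical signal and resist compression are described by the Patlak-Keller-Segel (PKS) model
\begin{equation}\label{pks}
\partial_t\rho_m=\Delta\rho_m^m+\nabla\cdot(\rho_m\nabla\phi_m),\qquad
\phi_m=\N*\rho_m,\qquad \rho_m(0)=\rho_{m,0}\ge0 .
\end{equation}
Here $x\in\R^n$, $n\geq3$, and $\N(x)=-c_n|x|^{2-n}$ solves $\Delta\N=\delta$. In terms of the pressure, the model formally reads
\[
\partial_tP_m=(m-1)P_m\omega_m+\nabla P_m\cdot\nabla(P_m+\phi_m),\qquad
P_m:=\frac m{m-1}\rho_m^{m-1},\quad \omega_m:=\Delta P_m+\rho_m .
\]

\paragraph{Incompressible limit.}
As $m\to\infty$ one expects the Hele-Shaw system
\begin{equation}\label{hs}
\partial_t\rho_\infty=\Delta P_\infty+\nabla\cdot(\rho_\infty\nabla\phi_\infty),\qquad
0\le\rho_\infty\le1,\qquad (1-\rho_\infty)P_\infty=0,
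\end{equation}
with $\phi_\infty=\N*\rho_\infty$, together with the complementarity relation and semi-harmonicity,
\begin{equation}\label{comp}
P_\infty(\Delta P_\infty+\rho_\infty)=0,\qquad \Delta P_\infty+\rho_\infty\ge0 .
\end{equation}
This limit, with the uniform estimates that accompany it, is the main result of He, Li and Perthame \cite[Theorems 2.1--2.3]{HLP}. We reprove these three theorems. The further results of \cite{HLP}, on uniqueness, support and energy for \eqref{hs} and on stationary states, are not treated here.

\paragraph{Review of literature.}
The weak solution approach to such limits goes back to \cite{PQV}. For \eqref{pks}, the limit was first studied in \cite{CKY} by gradient flows and viscosity solutions. The proof in \cite{HLP} obtains compactness of $\nabla P_m$ from three estimates: an $L^3$ gradient bound modelled on \cite{DP}, an integral form \cite{GPS,DP} of the Aronson-B\'enilan (AB) estimate \cite{AB}, and an $L^1$ bound on $\partial_tP_m$.

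Shorter routes are known for parts of the result. The closest is \cite{HLP2}, which builds on the energy method of \cite{PX,LX,David}. It proves strong convergence of $\nabla P_m$ without the AB estimate, under a moment condition, and it also gives gradient and Hessian bounds. In \cite{HSW} the complementarity relation is deduced from the limit system itself. In \cite{GKM,KMW} the limit pressure of related models is characterized by an obstacle problem. For the bound on $\partial_tP_m$ in \eqref{pks}, we know of no proof other than that of \cite{HLP}.

\paragraph{Difficulties and novelties.}
The nonlocal drift rules out comparison between solutions and produces remainders in every estimate. Four changes shorten the argument.
\begin{itemize}
\item The bound on $\partial_tP_m$ is obtained in \cite{HLP} by differentiating the equation for $\rho_m^{m+1}$ in time. This needs two preparatory lemmas and a compatibility condition on the data. We test the AB inequality against $-\phi_m$ instead. Its diffusion term then gives the integral of $(m-1)\rho_mP_m(\omega_m)_-$, which is what has to be controlled.
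\item We prove the AB estimate first. The $L^\infty_tL^2_x$ bound on $\nabla P_m$ then takes one line. In the $L^3$ estimate, a pointwise inequality replaces the integrations by parts used for the drift in \cite{HLP,HLP2}.
\item For strong convergence we compare the $L^2$ norms of $\nabla P_m$ and $\nabla P_\infty$ directly. Unlike \cite{HLP2}, we need no equation for $\rho_m-\rho_\infty$, no limits of products with the drift in that equation, and no second argument leading from $\nabla\rho_m^m$ to $\nabla P_m$.
\item A maximum principle for $P_m+2\phi_m$ replaces the Moser iteration of \cite{HLP}. Finite speed of propagation is not used.
\end{itemize}
Several ingredients are borrowed, and are proved again below. The energy estimates and the unweighted AB computation follow \cite{HLP}, and identity \eqref{bochner} is used as in \cite{DP}. Lemma~\ref{l:orth} is the orthogonality of velocity and pressure gradient known in crowd motion \cite{MRS,DM}; its proof by two-sided difference quotients appears in \cite{David,HLP2}. For a given potential $V$, the maximum principle is applied to $P+V$ in \cite[Lemma 4.1]{DSS}.

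\paragraph{Notations.}
We fix $T>0$ and set $Q_T=\R^n\times(0,T)$. The signs $\int$ and $\iint$ denote integrals over $\R^n$ and $Q_T$, $\|\cdot\|_q$ is the norm of $L^q(\R^n)$, and $\sup_t$ is the essential supremum over $(0,T)$. We write $f_\pm=\max(\pm f,0)$, $2^*=\frac{2n}{n-2}$, $2_*=\frac{2n}{n+2}$ and $\|f\|_{\dot H^{-1}}=\|\nabla\N*f\|_2$.

\begin{definition}[Weak solution]\label{def}
A weak solution of \eqref{pks} is a function $0\le\rho_m\in L^\infty(0,T;L^1\cap L^\infty)$ such that $F_m:=\nabla\rho_m^m+\rho_m\nabla\phi_m$ belongs to $L^2(Q_T)$ and
\[
\iint(\rho_m\partial_t\psi-F_m\cdot\nabla\psi)+\int\rho_{m,0}\,\psi(0)=0
\qquad\text{for all }\psi\in C_c^\infty(\R^n\times[0,T)).
\]
\end{definition}

Testing with cutoffs shows that mass is conserved. For fixed $m$, there is at most one weak solution with a given datum \cite[Theorem 3]{BRB}. Besides this fact, we quote only the classical theory of uniformly parabolic equations (Appendix~\ref{app}) and textbook inequalities (Appendix~\ref{ineq}).

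\section{Main results}

Fix any $m_0>n-1$ and let $m\ge m_0$; in particular $m>2$. Each datum $\rho_{m,0}$ is nonnegative, bounded and compactly supported, with no uniformity in $m$. We assume
\begin{equation}\label{H1}
\int\rho_{m,0}=M,\qquad \int\rho_{m,0}^{m+1}\le K,\qquad
\rho_{m,0}\to\rho_{\infty,0}\ \text{ in }L^1(\R^n).
\end{equation}
For the higher order estimates only, we also assume
\begin{equation}\label{H2}
\|(\Delta P_{m,0}+\rho_{m,0})_-\|_{L^1\cap L^2}\le K .
\end{equation}
The constants $c,C>0$ depend only on $n,m_0,M,K,T$.

\begin{theorem}[Uniform bounds]\label{t1}
Under \eqref{H1}, for $1<q\le m+1$ and $0<a\le m$,
\begin{gather*}
\sup_t\|\rho_m\|_q+\|\rho_m^m\|_{L^2(0,T;H^1)}+\|P_m\|_{L^2(0,T;H^1)}
+\iint\nabla\rho_m^m\cdot\nabla\rho_m^a\le C,\\
\|\rho_m\|_{L^{2m+2(m+1)/n}(Q_T)}\le C,\qquad
\sup_t\|(\rho_m-1)_+\|_2\le\frac C{\sqrt m},\\
\|\nabla\phi_m\|_{L^\infty(Q_T)}+\sup_t\|\nabla\phi_m\|_2+\|\partial_t\nabla\phi_m\|_{L^2(Q_T)}\le C,
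\qquad \sup_t\|\nabla^2\phi_m\|_q\le\frac{Cq^2}{q-1}.
\end{gather*}
Moreover $\|P_m\|_{L^\infty(Q_T)}\le\|P_{m,0}\|_\infty+C$.
\end{theorem}

\begin{theorem}[Stiff limit]\label{t2}
Under \eqref{H1}, every sequence $m\to\infty$ has a subsequence along which
\[
\rho_m\rightharpoonup\rho_\infty\ \text{in }L^2(Q_T),\qquad
P_m,\ \rho_mP_m\rightharpoonup P_\infty\ \text{in }L^2(0,T;H^1),\qquad
\nabla\phi_m\to\nabla\phi_\infty\ \text{in }C([0,T];L^2).
\]
The limit solves \eqref{hs} in $\mathcal D'(Q_T)$, with mass $M$ and initial datum $\rho_{\infty,0}$. Also $\nabla\phi_\infty\in L^\infty(0,T;L^\infty\cap\dot W^{1,q})$ for $1<q<\infty$.
\end{theorem}

\begin{theorem}[Pressure estimates, complementarity and semi-harmonicity]\label{t3}
\leavevmode
\begin{enumerate}
\item[(i)] Under \eqref{H1} and \eqref{H2},
\begin{gather*}
\sup_t\|\nabla P_m\|_2+\|\nabla P_m\|_{L^3(Q_T)}
+\|\sqrt{P_m}\,\nabla P_m\|_{L^2(Q_T)}+\|\sqrt{P_m}\,\nabla^2P_m\|_{L^2(Q_T)}\le C,\\
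\|\sqrt{P_m}\,\omega_m\|_{L^2(Q_T)}^2+\|(\omega_m)_-\|_{L^3(Q_T)}^3+\|P_m\omega_m\|_{L^1(Q_T)}\le\frac Cm,\\
\sup_t\|(\omega_m)_-\|_{L^1\cap L^2}+\sup_t\|\Delta P_m\|_1+\|\partial_tP_m\|_{L^1(Q_T)}\le C .
\end{gather*}
In particular $\nabla P_\infty\in L^3(Q_T)\cap L^\infty(0,T;L^2)$.
\item[(ii)] Under \eqref{H1} alone, $\nabla P_m\to\nabla P_\infty$ strongly in $L^2(Q_T)$ along the subsequence of Theorem~\ref{t2}. Both relations \eqref{comp} hold in $\mathcal D'(Q_T)$, and $(1-\rho_\infty)\nabla P_\infty=0$ a.e.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 2.3 of \cite{HLP} assumes \eqref{H1}, \eqref{H2}, an $H^1$ bound on $P_{m,0}$ and an $L^1$ bound on $(\partial_t\rho_m^{m+1})_-$ at $t=0$, and its convergence is local. The restrictions $m\ge m_0$ and $q\le m+1$ are implicit there: without them, \eqref{H1} does not give the bounds on $\phi_m$ even at $t=0$.
\end{remark}

\begin{remark}\label{r:meaning}
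Since $\nabla P_m$ can jump at the edge of the support, $\|\Delta P_m\|_1$ stands for the total variation of a measure. For $P\in L^2(0,T;H^1)$ we use the usual definition $P\nabla^2P:=\nabla(P\nabla P)-\nabla P\otimes\nabla P$, whose trace is $P\Delta P$. When this distribution is a function vanishing on $\{P=0\}$, $\sqrt P\,\nabla^2P$ denotes its quotient by $\sqrt P$, extended by zero. The same applies to $\sqrt{P_m}\,\omega_m$. Finally, $\nabla\rho^m\cdot\nabla\rho^a$ means $\frac{4ma}{(m+a)^2}|\nabla\rho^{(m+a)/2}|^2$.
\end{remark}

\section{Bounds, compactness and stiff limit}

We compute on smooth solutions, obtained by lifting the density by a small constant $\eps\in(0,\frac14]$. Dropping the indices $m$ and $\eps$, set
\[
\sigma=\rho-\eps,\quad \phi=\N*\sigma,\quad v=\rho^m-\eps^m,\quad
P=\tfrac m{m-1}\rho^{m-1},\quad p=P-\tfrac m{m-1}\eps^{m-1},
\]
\[
u=p+\phi,\qquad \omega=\Delta u=\Delta P+\sigma .
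\]
On a first reading one may take $\eps=0$, so that $\sigma=\rho$ and $p=P$. With a standard mollifier $J_\eps$, we solve
\begin{equation}\label{eq:rho}
\partial_t\rho=\nabla\cdot(\rho\nabla u)=\Delta v+\nabla\cdot(\sigma\nabla\phi)+\eps\sigma,
\qquad p(0)=J_\eps*P_{m,0}.
\end{equation}
The pressure equation is
\begin{equation}\label{eq:P}
\partial_tP=(m-1)P\omega+\nabla P\cdot\nabla u .
\end{equation}
As $\eps\to0$, the functions $0\le\sigma(0)\in C_c^\infty$ stay bounded, are supported in a fixed ball, and converge a.e. to $\rho_{m,0}$. Also $\omega(0)=J_\eps*(\Delta P_{m,0}+\rho_{m,0})+\sigma(0)-J_\eps*\rho_{m,0}$. We therefore take $\eps$ so small, depending on $m$ and the datum, that
\begin{equation}\label{data}
\int\sigma(0)\big(1+\rho(0)^m\big)\le C
\qquad\text{and, under \eqref{H2},}\qquad \|\omega(0)_-\|_{L^1\cap L^2}\le C .
\end{equation}

\begin{lemma}[Approximation]\label{l:app}
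Problem \eqref{eq:rho} has a smooth solution on $[0,T]$. It satisfies $\sigma\ge0$ and $P\le\|P_{m,0}\|_\infty+C$, and $\sigma$ and its derivatives decay exponentially in $x$. For fixed $m$, as $\eps\to0$, $(\sigma,p,v)\to(\rho_m,P_m,\rho_m^m)$ in $L^q(Q_T)$ for $1\le q<\infty$.
\end{lemma}

The proof is in Appendix~\ref{app}. It uses the following a priori estimates, which hold on any subinterval $[0,T']$ where such a smooth solution exists.

\begin{lemma}[Energy estimates]\label{l:basic}
For $1\le q\le m+1$ and $0<a\le m$,
\begin{gather}
\sup_t\Big(\frac1m\int\sigma^{m+1}+\|\sigma\|_q\Big)+\iint\nabla\rho^m\cdot\nabla\rho^a
+\|v\|_{L^2(0,T;H^1)}+\|p\|_{L^2(0,T;H^1)}\le C,\label{b1}\\
\sup_t\Big(\|\phi\|_\infty+\big\||\nabla\N|*\sigma\big\|_\infty+\|\nabla\phi\|_2\Big)
+\|\partial_t\nabla\phi\|_{L^2(Q_T)}\le C .\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
Since $\frac d{dt}\int\sigma=\eps\int\sigma$, the mass of $\sigma$ is bounded, and so is the measure of $E=\{\rho(t)>1\}$. Outside $E$, convexity gives $p,v\le3\sigma\le3$. H\"older's inequality on $E$ and Sobolev's inequality thus yield
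\begin{equation}\label{poinc}
\|f\|_{L^1\cap L^2}\le C(1+\|\nabla f\|_2)\qquad\text{for }f=p\text{ and }f=v .
\end{equation}
On $E$ we have $\rho^{m+2}\le(2v)^\gamma$ with $\gamma=1+2/m_0<2$. In the same way, for $0<a\le m$,
\begin{equation}\label{sub}
\int\sigma\rho^{a+1}\le\int\sigma+\int_E(2v)^\gamma\le C+C\|\nabla v\|_2^\gamma\le C+\tfrac12\|\nabla v\|_2^2 .
\end{equation}
Let $G_a=\int_\eps^\rho(s^a-\eps^a)\,ds$, so that $0\le G_a\le\sigma(1+\rho^m)$. Multiplying \eqref{eq:rho} by $\rho^a-\eps^a$ gives
\begin{equation}\label{energy}
\frac d{dt}\int G_a+\int\nabla\rho^m\cdot\nabla\rho^a=\frac a{a+1}\int\sigma(\rho^{a+1}-\eps^{a+1}).
\end{equation}
Take $a=m$. By \eqref{sub} and \eqref{data}, $\sup_t\int G_m+\iint|\nabla v|^2\le C$. As $G_m\ge\sigma^{m+1}/(m+1)$, the bounds on $\sigma$ follow by interpolation. Now \eqref{sub} and \eqref{energy} bound $\iint\nabla\rho^m\cdot\nabla\rho^a$ for all $0<a\le m$. For $a=m-2$ the integrand equals $\frac{m-2}m|\nabla p|^2$. With \eqref{poinc}, this proves \eqref{b1}.

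The kernels $\N$ and $\nabla\N$ belong to $L^{1+1/m_0}+L^\infty$, because $m_0>n-1$. This gives the first two bounds in \eqref{b2}. Next, $\|\nabla\phi\|_2\le C\|\sigma\|_{2_*}$. Finally,
\[
\|\partial_t\nabla\phi\|_2=\|\partial_t\sigma\|_{\dot H^{-1}}\le\|\nabla v+(\sigma+\eps)\nabla\phi\|_2\le\|\nabla v\|_2+C .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
The bounds of Lemmas~\ref{l:app} and~\ref{l:basic} pass to the limit $\eps\to0$ by lower semicontinuity. The Calder\'on-Zygmund inequality bounds $\nabla^2\phi_m$. The two remaining estimates follow from $\int\rho_m^{m+1}\le Cm$, since
\[
\frac{m(m+1)}2(\rho_m-1)_+^2\le\rho_m^{m+1},\qquad
\iint\rho_m^{2m+\frac2n(m+1)}\le\int_0^T\|\rho_m^m\|_{2^*}^2\Big(\int\rho_m^{m+1}\Big)^{\frac2n}dt\le Cm^{\frac2n}.\qedhere
\]
\end{proof}

We record the case $a=m-2$ of \eqref{energy}, where the right side is $\frac{m-2}m\int\sigma p$. Integrating in time and letting $\eps\to0$, we get
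\begin{equation}\label{sharp}
\iint|\nabla P_m|^2\le\iint\rho_mP_m+\frac1{m-2}\int P_{m,0}\le\iint\rho_mP_m+\frac Cm .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t2}]
The flux $F_m=\rho_m\nabla(P_m+\phi_m)$ is bounded in $L^1\cap L^2(Q_T)$. Hence the maps $t\mapsto\rho_m(t)\in\dot H^{-1}$ are equicontinuous, and testing with a cutoff gives
\[
\int_{|x|>2R}\rho_m(t)\le\int_{|x|>R}\rho_{m,0}+\frac CR .
\]
The functions $\rho_m(t)$ are thus bounded in $L^2$, with uniformly small tails in $L^1$ and, by interpolation, in $L^{2_*}\subset\dot H^{-1}$. By Rellich's theorem they lie in a compact subset of $\dot H^{-1}$. Ascoli's theorem gives a subsequence with $\rho_m\to\rho_\infty$ in $C([0,T];\dot H^{-1})$, which is the stated convergence of $\nabla\phi_m$. For every $t$, $\rho_m(t)\rightharpoonup\rho_\infty(t)$ in $L^2$. Therefore $\int\rho_\infty(t)=M$ and, by the bound on $(\rho_m-1)_+$, $0\le\rho_\infty(t)\le1$. The regularity of $\nabla\phi_\infty$ follows.

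Extract further so that $P_m\rightharpoonup P_\infty$ in $L^2(0,T;H^1)$. By the duality of $\dot H^{-1}$ and $\dot H^1$,
\begin{equation}\label{prod}
\iint\rho_mP_m\to\iint\rho_\infty P_\infty .
\end{equation}
Since $s^{m-2}(1-s)\le\frac1{m-1}$ on $[0,1]$,
\[
\iint|1-\rho_m|P_m\le\frac{2MT}{m-1}+\iint(\rho_m-1)_+P_m\le\frac C{\sqrt m}.
\]
So $\rho_mP_m$ and $\rho_m^m=\frac{m-1}m\rho_mP_m$ also converge weakly to $P_\infty$. As they are nonnegative, \eqref{prod} gives $\iint P_\infty\le\iint\rho_\infty P_\infty$, that is, $(1-\rho_\infty)P_\infty=0$. Finally $F_m\rightharpoonup F_\infty:=\nabla P_\infty+\rho_\infty\nabla\phi_\infty$ in $L^2(Q_T)$, and we pass to the limit in Definition~\ref{def}.
\end{proof}

\section{Additional regularity estimates for the pressure}\label{s:reg}

In this section we assume \eqref{H1} and \eqref{H2} and return to the smooth solutions. Set
\[
w=\omega_-,\qquad b=\nabla(P+u),\qquad\text{so that}\qquad \nabla\cdot b=2\omega-\sigma .
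\]
Adding \eqref{eq:rho} to the Laplacian of \eqref{eq:P} gives
\[
\partial_t\omega=(m-1)\Delta(P\omega)+b\cdot\nabla\omega+\rho\omega+2\nabla^2P:\nabla^2u .
\]
The last term equals $2|\nabla^2u|^2-2\nabla^2\phi:\nabla^2u\ge\frac32|\nabla^2u|^2-2|\nabla^2\phi|^2$, and $|\nabla^2u|^2\ge\omega^2/n$. Kato's inequality for $P\omega$ then gives the AB inequality
\begin{equation}\label{AB}
\partial_tw+\frac3{2n}w^2\le(m-1)\Delta(Pw)+b\cdot\nabla w+\rho w+2|\nabla^2\phi|^2\qquad\text{in }\mathcal D'(Q_T).
\end{equation}
The function $w$ is Lipschitz and decays exponentially with its first derivatives. We may therefore test \eqref{AB} against bounded nonnegative Lipschitz functions, and we shall use $w$, $1$ and $-\phi$. Since $m+1>3$, both $\sigma$ and $\nabla^2\phi$ are bounded in $L^\infty(0,T;L^2\cap L^3)$.

\begin{lemma}[Aronson-B\'enilan estimate]\label{l:AB}
We have
\[
\sup_t\big(\|w\|_{L^1\cap L^2}+\|\omega\|_1+\|\nabla p\|_2+\|p\|_1\big)+m\iint w^3\le C .
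\]
\end{lemma}

\begin{proof}
Test \eqref{AB} against $2w$. On $\{w>0\}$ we have $\Delta P=-w-\sigma$ and $\nabla\cdot b=-2w-\sigma$, so
\[
2\int w\Delta(Pw)=\int w^2\Delta P-2\int P|\nabla w|^2\le-\int w^2(w+\sigma),\qquad
2\int w\,b\cdot\nabla w=\int w^2(2w+\sigma).
\]
Consequently
\[
\frac d{dt}\int w^2+\Big(m-3+\frac3n\Big)\int w^3
\le\int\big((4-m)\sigma+2\eps\big)w^2+4\int|\nabla^2\phi|^2w
\le\int w^2+C\big(\|w\|_3^2+\|w\|_3\big).
\]
As $3-\frac3n\le n-1<m_0$, the coefficient on the left is at least $cm$. The inequalities of Young and Gronwall give $\sup_t\int w^2+m\iint w^3\le C$.

Next write $b\cdot\nabla w=\nabla\cdot(wb)+w(2w+\sigma)$ and test \eqref{AB} against a smooth weight $h\ge0$, bounded with its derivatives:
\begin{equation}\label{weight}
\frac d{dt}\int hw-(m-1)\int Pw\,\Delta h\le\int w(\partial_th-b\cdot\nabla h)+\|h\|_\infty\Big(C+\int w\Big).
\end{equation}
Here we used $\int(2w^2+2\rho w+2|\nabla^2\phi|^2)\le C+\int w$. The choice $h=1$ bounds $\sup_t\int w$. It also bounds $\int|\omega|=\int\sigma+2\int w$. Finally, at each time,
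\[
\|\nabla p\|_2^2=\int p(\sigma-\omega)\le\|p\|_{2^*}\|\sigma+w\|_{2_*}\le C\|\nabla p\|_2,
\]
and \eqref{poinc} bounds $\|p\|_1$.
\end{proof}

In particular, $\nabla u$ and $b$ are bounded in $L^2(\R^n)$ for all $t\in[0,T]$.

\begin{lemma}[$L^1$ estimate for the time derivative]\label{l:dt}
We have $\displaystyle\iint|\partial_tP|+m\iint P|\omega|\le C$.
\end{lemma}

\begin{proof}
Take $h=-\phi$ in \eqref{weight}. Then $0\le h\le C$ and $-\Delta h=\sigma$. The right side is at most
\[
\|w\|_{2_*}\|\partial_t\phi\|_{2^*}+\|w\|_2\|b\|_2\|\nabla\phi\|_\infty+C\le C\big(1+\|\partial_t\nabla\phi\|_2\big).
\]
By \eqref{b2}, we obtain $(m-1)\iint\sigma Pw\le C$. Where $\rho\le\frac12$ we have $(m-1)P\le m2^{1-m}\le1$, and elsewhere $4\sigma\ge1$. Hence
\[
(m-1)\iint Pw\le\iint w+4(m-1)\iint\sigma Pw\le C .
\]
Since $\nabla P\cdot\nabla u$ is bounded in $L^1(Q_T)$, equation \eqref{eq:P} gives $\iint(\partial_tP)_-\le C$. Therefore
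\[
\iint|\partial_tP|\le\int p(T)+2\iint(\partial_tP)_-\le C .
\]
Using \eqref{eq:P} once more bounds $(m-1)\iint P|\omega|$.
\end{proof}

\begin{lemma}[$L^3$ estimate for the gradient]\label{l:L3}
The integral $\iint p|\nabla p|^2$ and the quantities
\[
X=(m-1)\iint P\omega^2+\frac12\iint|\omega||\nabla p|^2,\qquad
Y=\iint|\nabla p|^3,\qquad Z=\iint p|\nabla^2p|^2
\]
are bounded by $C$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:P} by $\omega=\Delta u$. On the left,
\[
\iint\omega\,\partial_tP=-\frac12\Big[\|\nabla u\|_2^2\Big]_0^T+\iint\nabla u\cdot\partial_t\nabla\phi\le C .
\]
On the right, $\omega=|\omega|-2w$ and Young's inequality give the pointwise bound
\[
\omega\,\nabla p\cdot\nabla u\ge\tfrac12|\omega||\nabla p|^2-2w|\nabla p|^2-\tfrac12|\omega||\nabla\phi|^2 .
\]
The last term is bounded in $L^1(Q_T)$ by Lemma~\ref{l:AB}. Thus $X\le C+2\iint w|\nabla p|^2\le C(1+Y)^{2/3}$.

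Expanding $\int|\nabla p|^2\Delta p=\int p\,\Delta|\nabla p|^2$ and integrating the third order term by parts, we find
\begin{equation}\label{bochner}
\int p|\nabla^2p|^2=\int p(\Delta p)^2+\frac32\int|\nabla p|^2\Delta p .
\end{equation}
Here $\Delta p=\omega-\sigma$, and $\int p\sigma^2\le\|p\|_{2^*}\|\sigma\|_{4n/(n+2)}^2\le C$ because $\frac{4n}{n+2}\le n<m+1$. Hence $Z\le3X+C$.

The inequality $\|p\|_3\le C(\|p\|_1+\|\nabla p\|_3)$ gives $\iint p|\nabla p|^2\le C(1+Y)$. Altogether,
\[
Y=-\iint p\,\nabla\cdot(|\nabla p|\nabla p)\le CZ^{1/2}\Big(\iint p|\nabla p|^2\Big)^{1/2}\le C(1+Y)^{5/6}.
\]
Since $Y$ is finite, $Y\le C$, and the other bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}(i)]
Fix $m$ and let $\eps\to0$ in Lemmas~\ref{l:AB}--\ref{l:L3}. The bounds on $\nabla P_m$ and on the measure $\Delta P_m$ follow by lower semicontinuity. A weak limit $\bar w$ of $w$ in $L^3(Q_T)$ satisfies the same bounds as $w$, and $\omega_m\ge-\bar w$. This gives the bounds on $(\omega_m)_-$.

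Apply $\|\nabla f\|_1^2\le C\|f\|_1\|\Delta f\|_1$ to the difference of two approximate pressures. It shows that $\nabla p\to\nabla P_m$ in $L^1(Q_T)$, hence in $L^2(Q_T)$ by the $L^3$ bound. Fatou's lemma bounds $\iint P_m|\nabla P_m|^2$. In the sense of Remark~\ref{r:meaning}, $p\nabla^2p\to P_m\nabla^2P_m$ and $p\omega\to P_m\omega_m$ in $\mathcal D'(Q_T)$. Since $\sqrt p\to\sqrt{P_m}$ in $L^2(Q_T)$, these limits are $\sqrt{P_m}$ times weak $L^2$ limits of $\sqrt p\,\nabla^2p$ and $\sqrt p\,\omega$. This gives the weighted $L^2$ bounds. It also shows that $P_m\omega_m$ and, by \eqref{eq:P}, $\partial_tP_m$ are functions. They inherit the $L^1$ bounds of Lemma~\ref{l:dt}.
\end{proof}

\section{Complementarity relation and semi-harmonicity}

This section assumes only \eqref{H1} and does not use Section~\ref{s:reg}.

\begin{lemma}\label{l:orth}
For a.e. $t\in(0,T)$, every nonnegative $\zeta\in H^1(\R^n)$ with $(1-\rho_\infty(t))\zeta=0$ satisfies
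\begin{equation}\label{orth}
\int\nabla P_\infty(t)\cdot\nabla\zeta=\int\rho_\infty(t)\,\zeta .
\end{equation}
\end{lemma}

\begin{proof}
Let $t$ be a Lebesgue point of $F_\infty:(0,T)\to L^2(\R^n)$. Since $\partial_t\rho_\infty=\nabla\cdot F_\infty$, the function $s\mapsto\int\rho_\infty(s)\zeta$ is differentiable at $t$, with derivative $-\int F_\infty(t)\cdot\nabla\zeta$. This function never exceeds $\int\zeta$, and it takes that value at $s=t$. So the derivative vanishes.

Moreover $\nabla\zeta=0$ a.e. on $\{\zeta=0\}$, a set which contains $\{\rho_\infty(t)<1\}$. Hence $\rho_\infty(t)\nabla\zeta=\nabla\zeta$, and at time $t$
\[
0=\int F_\infty\cdot\nabla\zeta=\int\nabla(P_\infty+\phi_\infty)\cdot\nabla\zeta
=\int\nabla P_\infty\cdot\nabla\zeta-\int\rho_\infty\zeta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}(ii)]
Let $0\le\psi\in C_c^\infty(Q_T)$. We make three choices in \eqref{orth} and integrate in time.

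First take $\zeta=P_\infty$. As just seen, $(1-\rho_\infty)\nabla P_\infty=0$. By \eqref{sharp}, \eqref{prod} and \eqref{orth},
\[
\limsup_{m\to\infty}\iint|\nabla P_m|^2\le\iint\rho_\infty P_\infty=\iint|\nabla P_\infty|^2 .
\]
The weak convergence of $\nabla P_m$ in $L^2(Q_T)$ is therefore strong.

Next take $\zeta=\psi P_\infty$. We get
\[
\iint\big(\psi|\nabla P_\infty|^2+P_\infty\nabla P_\infty\cdot\nabla\psi-\psi\rho_\infty P_\infty\big)=0 .
\]
Every test function is a difference of nonnegative ones, so this is the complementarity relation.

Finally take $\zeta=\psi\min(kP_\infty,1)$. Dropping a nonnegative term on the left,
\[
\iint\min(kP_\infty,1)\,\nabla P_\infty\cdot\nabla\psi\le\iint\rho_\infty\psi .
\]
As $k\to\infty$, the left side tends to $\iint\nabla P_\infty\cdot\nabla\psi$. Thus $\Delta P_\infty+\rho_\infty\ge0$.
\end{proof}

\section{Conclusion and perspectives}

The limit, including \eqref{comp}, rests on the energy identity \eqref{energy} and on Lemma~\ref{l:orth}. The higher order estimates come from testing \eqref{AB} against $w$, $1$ and $-\phi$, and \eqref{eq:P} against $\omega$. The weight $-\phi$ is useful because it is bounded, has controlled first derivatives, and has Laplacian equal to minus the density. Its role in the drift is incidental. The same weight may therefore serve in other models where an integral AB estimate is available.

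\appendix
\section{Appendix: $L^\infty$ bound and approximation}\label{app}

We prove Lemma~\ref{l:app}, with $m$ fixed and $\eps\le(m_0-2)/(2m_0)$.

\paragraph{Smooth solutions.}
Equation \eqref{eq:rho} reads
\[
\partial_t\sigma=\nabla\cdot\big(m(\eps+\sigma)^{m-1}\nabla\sigma\big)+\nabla\phi\cdot\nabla\sigma+(\eps+\sigma)\sigma,
\qquad 0\le\sigma(0)\in C_c^\infty .
\]
It is uniformly parabolic for bounded $\sigma\ge0$, and the nonlocal term is of lower order. We use the classical H\"older, gradient and Schauder estimates for such equations \cite[Chapters III--V]{LSU}. Let $\langle x\rangle=(1+|x|^2)^{1/2}$. Contraction in the parabolic H\"older space with weight $e^{\langle x\rangle}$ gives a local solution, which is nonnegative by the maximum principle. While $\sigma$ is bounded in $L^1\cap L^\infty$, the drift is bounded, and these estimates successively bound all derivatives of $\sigma$. Viewing the equation as linear, comparison with $Ae^{\lambda t-\langle x\rangle}$ for large $A,\lambda$ and local Schauder estimates give exponential decay of $\sigma$ and its derivatives. The mass is bounded, so the solution extends to $[0,T]$ once we bound $P$.

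\paragraph{Maximum principle.}
Let the solution exist on $[0,T']$, $T'\le T$, and set $z=P+2\phi\le P$. By \eqref{eq:rho} and \eqref{b2},
\[
\partial_t\phi=v+\sum_i\partial_i\N*(\sigma\partial_i\phi)+\eps\phi\le\rho^m+C .
\]
Both initially and at spatial infinity, $z\le\|P_{m,0}\|_\infty+1$. Suppose that $\sup z>\|P_{m,0}\|_\infty+2$. Then $z$ attains its maximum at a point with $t>0$ and $\rho>1$. At this point
\[
\partial_tz\ge0,\qquad \nabla P=-2\nabla\phi,\qquad \omega=\Delta z-\sigma\le-\sigma\le-(1-\eps)\rho .
\]
Equation \eqref{eq:P} gives
\[
0\le\partial_tz\le-m(1-\eps)\rho^m+2|\nabla\phi|^2+2\rho^m+C\le-\frac{m_0-2}2\rho^m+C .
\]
Hence $z\le P\le2\rho^m\le C$ at the maximum. In either case, $P=z-2\phi\le\|P_{m,0}\|_\infty+C$ everywhere.

\paragraph{Convergence.}
We have $|\sigma(x+y)-\sigma(x)|^m\le|v(x+y)-v(x)|$, so that $\|\sigma(\cdot+y)-\sigma\|_{L^{2m}(Q_T)}\le C|y|^{1/m}$. Also $\partial_t\sigma$ is bounded in $L^2(0,T;\dot H^{-1})$. Mollification in $x$ and Ascoli's theorem show that the family $\sigma$ is relatively compact in $L^2_{loc}$. Along a subsequence, $\sigma$ converges a.e. and boundedly, while $\nabla v$ and $\nabla\phi$ converge weakly in $L^2(Q_T)$. The limit satisfies Definition~\ref{def}, so it is $\rho_m$ by uniqueness. Since $\iint\sigma\to MT=\iint\rho_m$, the convergence holds in $L^1(Q_T)$, and then in every $L^q(Q_T)$ with $q<\infty$. The same follows for $p$ and $v$, which are bounded by a multiple of $\sigma$ independent of $\eps$. \qed

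\section{Appendix: functional inequalities}\label{ineq}

We use the following classical facts; see \cite{GT,Stein,Kato}. Constants depend only on $n$, and $f$ vanishes at infinity.
\begin{itemize}
\item Sobolev's inequality $\|f\|_{2^*}\le C\|\nabla f\|_2$ and its dual form $\|f\|_{\dot H^{-1}}\le C\|f\|_{2_*}$. For a ball $B$, the embedding $L^2(B)\subset\dot H^{-1}$ is compact.
\item The Calder\'on-Zygmund inequality $\|\nabla^2\N*f\|_q\le\frac{Cq^2}{q-1}\|f\|_q$ for $1<q<\infty$.
\item The interpolation inequalities $\|f\|_3\le C(\|f\|_1+\|\nabla f\|_3)$ and $\|\nabla f\|_1^2\le C\|f\|_1\|\Delta f\|_1$. The second holds because the kernel of $\nabla(\lambda^2-\Delta)^{-1}$ has $L^1$ norm $C/\lambda$.
\item Kato's inequality $\Delta(f_-)\ge-\mathbf 1_{\{f<0\}}\Delta f$ in $\mathcal D'$, for smooth $f$.
\item If $f\in H^1$, then $\nabla f=0$ a.e. on $\{f=0\}$.
\end{itemize}

\end{document}
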